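\documentclass[aps,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{Examining the Krein-Gupta-Bleuler vacuum near a general stationary horizon:\\ the black-body stress tensor and its first corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pejhan and Rahbardehghan recovered the Hawking temperature in the Krein-Gupta-Bleuler (KGB) formalism by replacing a Schwarzschild black hole with an accelerated plane mirror in flat space. We treat the curved problem itself. The horizon is any non-degenerate bifurcate Killing horizon with compact section, rotating or not, whose generator is uniformly timelike in the region occupied by the field. The barrier may have any shape, and the scalar field may have any temperature and any stable mass and curvature coupling. We derive the energy-momentum tensor, with error bounds, through order $\rho^{-2}$ in the distance $\rho$ to the horizon, two orders beyond the leading term. For the conformal field in its vacuum, the tensor is to this accuracy minus that of black-body radiation at the Hawking temperature, rotating rigidly with the horizon. The barrier first appears at order $\rho^{-2}(\ln\rho)^{-2}$. We evaluate this term for Schwarzschild and at the poles of Kerr-Newman. For Schwarzschild without a mirror it vanishes, and we find the first correction, of order $\rho^{-2}|\ln\rho|^{-3}$. The results also hold in ordinary quantization. They prove the rigid rotation observed numerically by Duffy and Ottewill, and show that the deviation from the thermal tensor is not regular on the horizon, a question those authors left open.
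\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A black hole with surface gravity $\kappa$ has the temperature $T_H=\kappa/2\pi$ \cite{Hawking}, and any scheme for quantizing fields in curved space-time has to account for it. The test is of special interest for the Krein-Gupta-Bleuler (KGB) scheme, which was devised to quantize the minimally coupled massless field covariantly in de Sitter space \cite{KGB,Garidi}. The KGB field contains negative-norm modes, and these cancel the free vacuum energy.

Pejhan and Rahbardehghan \cite{PR} proposed that the temperature shows up in the Casimir stress due to the potential barrier around the hole, which acts on the physical modes only. They modelled the barrier by a uniformly accelerated plane mirror in Minkowski space. From the calculation of Candelas and Deutsch \cite{CD} they obtained minus a black-body tensor for the conformal scalar field, and carried it over to Schwarzschild by analogy. This gives no control of the effect of curvature. Moreover, the limit used is that of large distance on the side of the mirror facing away from the Rindler horizon, whereas the region of interest lies between the horizon and the barrier.

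More is known in ordinary quantization. Candelas \cite{Candelas} found the leading divergence of the Boulware stress tensor on Schwarzschild from an asymptotic analysis of the modes. Bazarov \cite{Bazarov} obtained the leading term at any temperature for Rindler, de Sitter and Schwarzschild space, partly numerically. Christensen and Fulling \cite{CF} conjectured that the Hartle-Hawking and Boulware tensors differ by an exactly thermal tensor. This is true in Page's approximation \cite{Page}, but was shown numerically to be false \cite{JMO}; see \cite{ABOT} for recent numerical work. Logarithmically suppressed mirror terms were found by Saharian in Rindler space \cite{Saharian}, and the product of the Rindler plane with a sphere is treated in \cite{SS}. A partially reflecting surface has recently been studied for the $s$ wave \cite{Kaminaga}. The general rigorous results \cite{KW,Sanders,Gerard} single out $T_H$ and establish regularity at that temperature. They do not give the stress tensor at other temperatures.

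The rotating case is less well understood. The asymptotic analysis of Ref.~\cite{CCH} is valid only at the poles \cite{CO,DO}. Frolov and Thorne \cite{FT} argued that the thermal atmosphere rotates rigidly with the horizon. Duffy and Ottewill \cite{DO} found numerical evidence for this, at leading and next-to-leading order, for a scalar field on Kerr inside a mirror. At the end of their Sec.~III they ask whether the deviation from the rigidly rotating thermal tensor is regular on the horizon. They note that this is undetermined even for Schwarzschild. We know of no later resolution.

In this paper we derive the near-horizon expansion on the exact geometry, with no symmetry beyond stationarity. The general result is Eqs.~(\ref{main})--(\ref{rem0}). For the vacuum of the conformal field it reads
\begin{equation}\label{intro}
\langle T_{ab}\rangle=-\frac{\pi^2T_H^4}{90|\chi|^4}\,(g_{ab}+4u_au_b)
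+\frac{\Upsilon}{3\pi\rho^2(\ln\rho^2)^2}\,(u_au_b+n_an_b)+o\Big(\frac1{\rho^2(\ln\rho)^2}\Big).
\end{equation}
Here $\chi$ is the horizon generator, $u=\chi/|\chi|$, $\rho$ is the distance to the horizon and $n=d\rho$. The coefficient $\Upsilon$ is the horizon value of the regular part of the zero-frequency Green function.

Section~\ref{sec:kgb} describes the geometry and the KGB two-point function. Section~\ref{sec:stress} derives the expansion. Section~\ref{sec:examples} applies it to Schwarzschild and Kerr black holes and answers the question of Ref.~\cite{DO}. We close with a conclusion and an outlook.

\section{The KGB structure behind a scalar field outside a stationary horizon}
\label{sec:kgb}

We use the signature $(-+++)$, set $\hbar=c=G=k_B=1$, and fix a unit of length for use inside logarithms.

Let $\chi$ be a Killing field of a smooth four-dimensional space-time. Suppose that it vanishes on a compact, connected, two-sided spacelike surface $\cB$ and has surface gravity $\kappa>0$. Put $\zeta=\chi/\kappa$. The normal exponential map of $\cB$ gives coordinates $(x^+,x^-,y)$, $y\in\cB$, in which $\zeta=x^+\partial_+-x^-\partial_-$ and the horizon is $x^+x^-=0$. In the exterior wedge write $x^\pm=\rho e^{\pm t}$. By Gauss's lemma,
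\begin{equation}\label{metric}
ds^2=d\rho^2-\alpha^2dt^2+2\rho^2b_A\,dt\,dy^A+\gamma_{AB}\,dy^Ady^B .
\end{equation}
An invariant function is determined by its restriction to $x^+=\mathrm{const}$. Hence $\alpha/\rho$, $b_A$ and $\gamma_{AB}$ are smooth in $(\rho^2,y)$, and $\alpha/\rho=1$ on $\cB$. We write
\[
u=\zeta/\alpha,\qquad n=d\rho,\qquad q_{ab}=g_{ab}+u_au_b-n_an_b,\qquad L=-\ln\rho^2 .
\]
Tensor estimates refer to an orthonormal frame containing $u$ and $n$, on the slice $t=0$.

The field obeys $(-\Box+V)\varphi=0$ with $V=m^2+\xi R+V_b$. Here $V_b$ is an optional smooth stationary barrier potential which vanishes near $\cB$. We make three assumptions on the classical problem.
\begin{itemize}
\item[(A1)] The field occupies $\mathbb R\times\Sigma$, with $\zeta=\partial_t$ and $\Sigma$ a connected open three-manifold. One end of $\Sigma$ is the collar $0<\rho<\rho_0$ of (\ref{metric}). Any mirror carries the Dirichlet condition.
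\item[(A2)] The slices of constant $t$ are spacelike, and their lapse and shift satisfy $\sup|N^i|/N<1$. This is what we mean by $\chi$ being uniformly timelike.
\item[(A3)] Let $d\varpi=\sqrt{-g}\,d^3x$ and
\[
\cE_\nu(f)=\int\big[g^{ij}\partial_if\partial_jf+(V+\nu^2N^{-2})f^2\big]d\varpi .
\]
There is $c>0$ such that $\cE_0(f)\ge c\int[g^{ij}\partial_if\partial_jf+(|V|+1_{\rm collar})f^2]\,d\varpi$ for all $f\in C_c^\infty(\Sigma)$.
\end{itemize}
For $V\ge0$, the stability condition (A3) follows from the Poincar\'e and Hardy inequalities if there is a smooth mirror, if there is an asymptotically flat end, or if $V\not\equiv0$. The assumptions therefore cover Schwarzschild with or without a mirror, the conformal field on Schwarzschild-de Sitter, and subextremal Kerr-Newman inside a mirror that lies strictly within the speed-of-light surface.

\emph{The two sectors.} The KGB field is $\varphi=\varphi_++\varphi_-$, where the two terms commute and the oscillators of $\varphi_-$ obey $[b,b^\dagger]=-1$. We normalize it as Ref.~\cite{PR} does in the presence of the mirror. Its symmetrized two-point function is $H_+-H_-$, where $H_\pm$ are ordinary symmetrized two-point functions.

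Following \cite{Garidi,PR}, the barrier acts on $\varphi_+$ only. We take $H_+=H_\theta$, the quasi-free equilibrium state for $\chi$ at temperature $\theta T_H$, $\theta\ge0$. The vacuum is $\theta=0$. In Ref.~\cite{PR}, $H_-$ is the free Minkowski function, which is regular across the Rindler horizon. We keep only this property.
\begin{itemize}
\item[(A4)] In a full neighbourhood of $\cB$, the function $H_-$ differs by a smooth function from
\[
H_{\rm sing}=\frac1{8\pi^2}\Big(\frac{\Delta^{1/2}}{\sigma}+v\ln|\sigma|\Big).
\]
\end{itemize}
Here $\sigma$ is Synge's function, $\Delta$ is the van Vleck determinant, and $v$ is a smooth symmetric extension of the tail of the local retarded Green function \cite{Friedlander,PPV},
\begin{equation}\label{ret}
G_{\rm ret}=\frac{\Theta_+}{4\pi}\big[\Delta^{1/2}\delta(\sigma)-v\,\Theta(-\sigma)\big],\qquad
2v(X,X)=\mu^2:=m^2+(\xi-\tfrac16)R .
\end{equation}
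The factor $\Theta_+$ selects the future cone. Any Hadamard state near $\cB$ satisfies (A4).

For a smooth symmetric function $W(X,X')$, with brackets denoting coincidence limits, put
\begin{equation}\label{T}
\cT_{ab}[W]=[\nabla_a\nabla_{b'}W]-\tfrac12g_{ab}\big([\nabla^c\nabla_{c'}W]+m^2[W]\big)
+\xi\,(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)[W].
\end{equation}
The KGB expectation value is $\langle T_{ab}\rangle=\cT_{ab}[H_\theta-H_-]$.

\emph{Remarks on renormalization.} By (A4), $\cT[H_--H_{\rm sing}]$ is a smooth tensor near $\cB$, so
\begin{equation}\label{W}
\langle T_{ab}\rangle=\cT_{ab}[W]+O(1),\qquad W=H_\theta-H_{\rm sing}.
\end{equation}
The usual renormalized tensor of the state $H_\theta$ also differs from $\cT[W]$ by a smooth tensor. All our results thus hold in both quantizations. Some condition like (A4) is needed, since the choice $H_-=H_+$ would give zero.

\emph{The physical two-point function.} On functions on $\Sigma$ define
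\[
\cP_\nu=e^{-\nu t}(-\Box+V)e^{\nu t}=\nu^2N^{-2}+\nu B+\cP_0 .
\]
The first-order operator $B$ is antisymmetric in $L^2(d\varpi)$. For real $\nu$, the operator $\cP_\nu$ is therefore real and elliptic with quadratic form $\cE_\nu$, even when the hole rotates. Let $\cH_\nu$ be the completion of $C_c^\infty(\Sigma)$ in $\cE_\nu$. By (A2) and (A3), the bilinear form of $\cP_\nu$ is bounded on $\cH_\nu$. The Lax-Milgram theorem gives an inverse $\cG_\nu$, with kernel $\cG_\nu(x,x')$ relative to $d\varpi$.

We recall the standard construction of the states (cf.~\cite{Kay}). On the energy space $\cH_0\oplus L^2(N^{-2}d\varpi)$ the evolution is generated by $\mathcal A(\phi,\pi)=(\pi,-N^2(B\pi+\cP_0\phi))$. Its domain consists of the pairs with $\pi\in\cH_1$ whose image lies in this space. It is skew-symmetric, and $\pm1-\mathcal A$ is onto because $\cP_{\pm1}$ is invertible. So $\mathcal A$ is skew-adjoint, and its kernel is trivial.

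For test functions $f,f'$, let $dE(\omega)$ be the spectral measure of $i\mathcal A$ between $(\cG_0f,0)$ and $(\cG_0f',0)$. Since $\mathcal A(\cG_0f,0)=(0,-N^2f)$, it has a finite second moment. With $\tau=t-t'$, the commutator function and $H_\theta$ are
\[
C(\tau)=\int i\omega\,e^{-i\omega\tau}dE,\qquad
H_\theta(\tau)=\int\frac\omega2\coth\frac{\pi\omega}{\theta}\;e^{-i\omega\tau}dE ,
\]
where the hyperbolic cotangent becomes $\operatorname{sgn}\omega$ at $\theta=0$. Also $\cG_\nu=\int_0^\infty e^{-\nu s}C(s)\,ds$ for $\nu>0$. Introduce the Matsubara sum
\[
\cS_\theta F=\frac\theta{2\pi}\Big[\tfrac12F(0)+\sum_{k\ge1}F(k\theta)\Big],\qquad
\cS_0F=\frac1{2\pi}\int_0^\infty F(\nu)\,d\nu .
\]
Then $\frac\omega2\coth\frac{\pi\omega}\theta=\cS_\theta\big[2\omega^2/(\omega^2+\nu^2)\big]$, and for $\nu>0$
\[
\int\frac{2\omega^2e^{-i\omega\tau}}{\omega^2+\nu^2}\,dE=\int\operatorname{sgn}(s)\,e^{-\nu|s|}\,C(\tau+s)\,ds .
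\]
For nearby spacelike separated points, $C$ vanishes between the times $0$ and $\tau$. At such points we obtain
\begin{equation}\label{mats}
H_\theta(X,X')=\cS_\theta\big[e^{\nu\tau}\cG_\nu(x,x')+e^{-\nu\tau}\cG_\nu(x',x)\big].
\end{equation}
For the term $\nu=0$ we have used that $\int e^{-i\omega\tau}dE$ equals $\cG_0$ at $\tau=0$ and has derivative $-C$.

\section{The black-body stress tensor in the context of KGB quantization}
\label{sec:stress}

A signal that starts at distance $\rho$ from the horizon needs a time $t\approx L$ to reach the barrier and return. At earlier times the propagator is given by the local formula (\ref{ret}). We use this to split $W$ into a light-cone part, a tail part and a remote part, of which only the last depends on the barrier.

\subsection{Splitting the Green function}

Fix a small length $\ell$. Let $\psi(\lambda)$ be smooth, equal to $1$ for $\lambda\le\ell^2$ and to $0$ for $\lambda\ge2\ell^2$. The products
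\[
z=x^+x'^-=\rho\rho'e^{\tau},\qquad z'=x^-x'^+=\rho\rho'e^{-\tau}
\]
are invariant under the flow of $\zeta$. For $\rho'<\ell/2$, use the flow to arrange $x'^-=\ell$. The points of the causal future of $X'$ with $x^-\ge0$ and $z\le2\ell^2$ have $x^+-x^-\le2\ell$. They therefore lie within $O(\ell)$ of $X'$, where (\ref{ret}) holds. Define $G_{\rm loc}=\psi(z)G_{\rm ret}$ there, and extend it by zero and by invariance. Then
\[
(-\Box+V)G_{\rm loc}=\delta(X,X')-\mathcal J,\qquad \mathcal J=[\Box,\psi]\,G_{\rm ret}.
\]
The distribution $\mathcal J$ is supported in $\ell\le x^+\le2\ell$, away from $X=X'$. It is a smooth combination of $\Theta(-\sigma)$, $\delta(\sigma)$ and $\delta'(\sigma)$.

On this support the light cone is transverse to $\zeta$, even when $\rho=0$ or $\rho'=0$. Indeed, $\zeta$ is nonzero and causal at $X$, and $\nabla\sigma$ is the null tangent of the geodesic from $X'$. Their product can vanish only if that geodesic is a generator of $x^-=0$, which is impossible because $x'^-=\ell$. Integrating $\mathcal J$ along $\zeta$ thus gives a smooth function:
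\begin{equation}\label{source}
j_\nu:=\int e^{-\nu\tau}\mathcal J\,d\tau=(\rho\rho')^\nu\int z^{-\nu}\mathcal J\,\frac{dz}z
=(\rho\rho')^\nu\,\tilde j_\nu(\rho^2,y,\rho'^2,y').
\end{equation}
The function $\tilde j_\nu$ is smooth in $\nu$ and in its arguments up to $\rho=\rho'=0$. It vanishes unless $\rho=O(\ell)$. By compactness, its derivatives of order $k$ are bounded by $C_kC^\nu$.

For fixed $\rho'>0$, the coordinate $x^+$ is bounded below on the support of $G_{\rm loc}$. The same argument then shows that $\cG_\nu^{\rm loc}=\int e^{-\nu\tau}G_{\rm loc}\,d\tau$ is $\rho^\nu$ times a smooth function of $(\rho^2,y)$ near $\rho=0$. This behaviour is admissible in $\cH_\nu$; for $\nu=0$ one uses logarithmic cutoffs. By uniqueness,
\begin{equation}\label{split}
\cG_\nu=\cG_\nu^{\rm loc}+F_\nu,\qquad F_\nu=\cP_\nu^{-1}j_\nu .
\end{equation}

Let $X_s$ be the image of $X$ under the flow. For $s>0$,
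\[
\cS_\theta e^{-\nu s}=\frac{c_\theta(s)}{2\pi},\qquad c_\theta(s)=\frac\theta2\coth\frac{\theta s}2,\qquad c_0(s)=\frac1s .
\]
Equation (\ref{mats}) becomes
\begin{equation}\label{three}
H_\theta=\Big\{\frac1{2\pi}\int_0^\infty c_\theta(s)\,G_{\rm loc}(X_s,X')\,ds+\cS_\theta\big[e^{\nu\tau}F_\nu(x,x')\big]\Big\}+(X\leftrightarrow X').
\end{equation}
Accordingly $W=W_{\rm cone}+W_{\rm tail}+W_{\rm rem}$. The first two parts come from the two terms of (\ref{ret}), each with the corresponding term of $H_{\rm sing}$ subtracted. The third comes from $F_\nu$. We shall see that each part extends smoothly to coincident points.

Fix $p\in\cB$ and let $X_\epsilon$ be the point $t=0$, $\rho=\epsilon$, $y=p$. Let $\hat x^a$ be Riemann normal coordinates at $p$ divided by $\epsilon$. In them the flow is a linear boost and $X_\epsilon=(0,1,0,0)$. We keep $X$ and $X'$ in a small fixed $\hat x$-ball around this point. We write $\cO(a)$ for a smooth function which, with its first two derivatives in $(\hat x,\hat x')$, is $O(a)$ at $X=X'=X_\epsilon$. Such a term contributes $O(a/\epsilon^2)$ to $\cT$. A bounded constant contributes $O(1)$. Finally, put $L_+=-\ln z$ and $L_-=-\ln z'$, so that $L_\pm=L$ at coincidence. All bounds below are uniform in $p$.

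\subsection{The remote part}

Consider $f=\cP_\nu^{-1}h$, where $h=\rho^\nu\tilde h(\rho^2,y)$ and $\tilde h$ is smooth and vanishes for $\rho>\rho_0/2$. From $\cE_\nu(f)=\int fh\,d\varpi$ and (A3),
\begin{equation}\label{energy}
\cE_\nu(f)^{1/2}+\|f\|_{L^2({\rm collar})}\le C\|h\|_{L^2}\qquad\text{for all }\nu\ge0 .
\end{equation}

Now let $0\le\nu\le3$. By (\ref{metric}), $\sqrt{-g}=\rho J$ with $J>0$, and $J$, $g^{tA}$, $g^{AB}$ and $N^{-2}-\rho^{-2}$ are smooth in $(\rho^2,y)$. The singular coefficients of $\cP_\nu$ do not depend on $y$. Difference quotients along $\cB$ \cite{GT} therefore extend (\ref{energy}) to all $y$-derivatives of $f$ on a smaller collar. Integration in $\rho$ shows that these derivatives are $O(|\ln\rho|^{1/2})$, and in particular $O(\rho^{-1})$.

The function $\phi=\rho^{-\nu}J^{1/2}f$ satisfies
\begin{equation}\label{ode}
\phi''+\frac{2\nu+1}\rho\,\phi'=\cL_\nu\phi-J^{1/2}\tilde h ,
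\end{equation}
where $\cL_\nu$ is a second-order elliptic operator on $\cB$ with coefficients smooth in $(\rho^2,y,\nu)$. Hence
\begin{equation}\label{volt}
\rho^{2\nu+1}\phi'(\rho)=\int_0^\rho s^{2\nu+1}\big(\cL_\nu\phi-J^{1/2}\tilde h\big)\,ds .
\end{equation}
There is no constant of integration, because it would give $f$ infinite energy.

Suppose that all $y$-derivatives of $f$ are $O(\rho^a)$, with $-1\le a\le\nu$. Then (\ref{volt}) gives $\phi'=O(\rho^{a+1-\nu})$, and so these derivatives are $O(\rho^{\min(\nu,a+1)})$. After at most four steps $a=\nu$, and then $\phi'=O(\rho)$. The constants are uniform in $\nu$. Higher derivatives $(\rho\partial_\rho)^k\phi$ are controlled by (\ref{ode}). Applying this to $\tilde j_\nu$ and to its derivatives in $(\rho'^2,y')$, we find
\begin{equation}\label{F}
F_\nu=(\rho\rho')^\nu\big[\beta_\nu(y,y')+O(\rho^2+\rho'^2)\big],\qquad 0\le\nu\le3 .
\end{equation}
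Here $\beta_\nu$ is bounded together with its derivatives in $y,y'$. The estimate is preserved by $\rho\partial_\rho$, $\rho'\partial_{\rho'}$, $\partial_y$ and $\partial_{y'}$.

Moreover $\beta_\nu\to\beta_0$ as $\nu\to0$. To see this, note that the solutions $f$ are bounded in $\cH_0$ by (\ref{energy}). Every weak limit solves the problem with $\nu=0$, whose solution is unique. Interior estimates make the convergence locally uniform, and the uniform remainder in (\ref{F}) carries it to $\rho=0$.

For $\nu>3$ a cruder bound suffices. By (\ref{source}) and (\ref{energy}), $\|F_\nu(\cdot,x')\|_{L^2({\rm collar})}\le C^{1+\nu}\epsilon^\nu$, and likewise for the $\hat x'$-derivatives. A ball of radius comparable to $\epsilon$ has $\varpi$-volume of order $\epsilon^4$. Interior estimates in the variables $\hat x$ then give $e^{\nu\tau}F_\nu=\cO(C^\nu\epsilon^{\nu-2})$, with similar bounds for all higher derivatives. These terms sum to $\cO(\epsilon)$.

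Writing $\beta_\nu$ for $\beta_\nu(p,p)$, we conclude that
\begin{equation}\label{Wrem}
W_{\rm rem}=
\begin{cases}
\mathrm{const}+\cO(\epsilon+\epsilon^{2\theta}), & \theta>0,\\[1mm]
\displaystyle\frac1{2\pi}\int_0^3\beta_\nu\big(e^{-\nu L_+}+e^{-\nu L_-}\big)\,d\nu+\cO(\epsilon), & \theta=0 .
\end{cases}
\end{equation}

\subsection{The light-cone part}

The timelike orbit $X_s$ meets the light cone of $X'$ at two values $s_-<0<s_+$. For a function $k$ such that $s\,k(s)$ is smooth, define
\[
Z[k]=-\frac1{8\pi^2}\sum_{s=0,s_+,s_-}\operatorname{Res}\;k(s)\,\frac{\Delta^{1/2}}{\sigma}(X_s,X').
\]
A residue at a simple zero of a smooth denominator means the numerator divided by the derivative of the denominator. The term $s=0$ of $Z[c_\theta]$ is exactly the subtraction of $\Delta^{1/2}/8\pi^2\sigma$. Thus $W_{\rm cone}=Z[c_\theta]$.

We use Malgrange's preparation and division theorems \cite{Hormander}. They give
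\begin{equation}\label{prep}
\sigma(X_s,X')=\epsilon^2e\,\Pi,\quad \Pi=s^2+a_1s+a_2,\qquad
s\,k\,\Delta^{1/2}/e=Q\,s\,\Pi+r_2s^2+r_1s+r_0 .
\end{equation}
Here $e\ne0$, the $a_i$ and $r_i$ do not depend on $s$, and all functions are smooth in $(s,\hat x,\hat x',\epsilon)$, including $\epsilon=0$. It follows that $\epsilon^2Z[k]=-r_2/8\pi^2$ is smooth. Division by $\Pi$ shows in the same way that $h(s_+)+h(s_-)$ is smooth for any smooth $h$.

Division is unique for formal power series. Each Taylor coefficient of $\epsilon^2Z[k]$ at coincidence is therefore a smooth function of finitely many derivatives of the metric. It may be computed by a contour integral around $s=0$, as if the metric were analytic. We expand
\[
c_\theta=c_1+\frac{\theta^2-1}{12}\,s-\frac{\theta^4-1}{720}\,s^3+O(s^5)
\]
and treat the terms in turn.

\emph{The term $c_1$.} Let $\delta\hat x=\hat x-\hat x'$ and $\sigma_0=\frac12\eta_{ab}\delta\hat x^a\delta\hat x^b$. The normal-coordinate expansions of $\sigma$ and $\Delta$ give
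\begin{equation}\label{rnc}
\epsilon^2\frac{\Delta^{1/2}}\sigma=\frac1{\sigma_0}
+\epsilon^2\Big[\frac{R_{ab}\,\delta\hat x^a\delta\hat x^b}{12\,\sigma_0}
+\frac{R_{acbd}\,\hat x^a\hat x'^c\hat x^b\hat x'^d}{6\,\sigma_0^2}\Big]+O(\epsilon^3),
\end{equation}
with the curvature evaluated at $p$. Along the orbit, each displayed coefficient is a rational function $Y$ of $\varsigma=e^s$. Its only poles in $\mathbb C\setminus\{0\}$ are the two zeros of $\sigma_0$. Furthermore
\[
c_1(s)\,ds=\frac{\varsigma+1}{2(\varsigma-1)}\,\frac{d\varsigma}\varsigma
\]
is rational too. This is where the Hawking temperature is singled out. If $Y$ is finite at $0$ and $\infty$, the sum of the three residues near $\varsigma=1$ is $\frac12[Y(0)+Y(\infty)]$.

As $\varsigma\to\infty$ we have $\sigma_0=-\frac12\varsigma\hat x^+\hat x'^-+O(1)$, so the first coefficient in (\ref{rnc}) tends to zero. The curvature at $p$ is boost invariant, so its nonzero components have equally many $+$ and $-$ indices. The two numerators in the bracket are therefore
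\[
-2R_{+-}\,\varsigma\hat x^+\hat x'^-+O(1),\qquad R_{+-+-}\,(\varsigma\hat x^+\hat x'^-)^2+O(\varsigma).
\]
The bracket thus has a finite limit that does not depend on $X$ or $X'$. The same holds as $\varsigma\to0$. Hence
\begin{equation}\label{Zc1}
Z[c_1]=\mathrm{const}+\cO(\epsilon).
\end{equation}

\emph{The terms of order $s^3$ and higher.} To first order in the separation $\delta x$,
\begin{equation}\label{roots}
\alpha s_\pm=u_a\delta x^a\pm\big[(g_{ab}+u_au_b)\delta x^a\delta x^b\big]^{1/2}.
\end{equation}
Also $\epsilon^2e=-\alpha^2/2$ at coincidence and $s=0$. Up to cubic terms in $\delta x$,
\[
Z[s^3]=\frac{s_+^2+s_+s_-+s_-^2}{4\pi^2\alpha^2}=\frac{(g_{ab}+4u_au_b)\,\delta x^a\delta x^b}{4\pi^2\alpha^4}.
\]
The terms $O(s^5)$ give $O(|\delta x|^4)$. These terms of $c_\theta$ therefore contribute to $\cT_{ab}$ exactly
\begin{equation}\label{planck}
\frac{\theta^4-1}{1440\pi^2\alpha^4}\,(g_{ab}+4u_au_b).
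\end{equation}

\emph{The term $s$.} At coincidence $Z[s]=1/4\pi^2\alpha^2$ exactly. Let $\cT^c$ be the operator (\ref{T}) with $m=0$ and $\xi=1/6$. We claim that
\begin{equation}\label{claim}
\cT^c_{ab}\big[Z[s]\big]=O(\epsilon^{-1}).
\end{equation}

Suppose first that the metric is static. As in Ref.~\cite{Page}, pass to the ultrastatic metric $\bar g=g/\alpha^2$. The operator $\cT^c$ is conformally covariant. So is $\Delta^{1/2}\delta(\sigma)$, being the singular part of the Green function of the conformal wave operator. For $\bar g$, the van Vleck determinant does not depend on $s$, so $Z[s]=\bar\Delta^{1/2}/4\pi^2$. Since $[\nabla_a\nabla_{b'}\bar\Delta^{1/2}]=-\bar R_{ab}/6$, we get $\cT^c_{ab}[\bar\Delta^{1/2}]=-\bar G_{ab}/6+\bar G_{ab}/6=0$. The left side of (\ref{claim}) thus vanishes for every static metric.

In general, $\epsilon^4\cT^c[Z[s]]$ is a smooth function $\mathcal F$ of a finite jet of the rescaled metric
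\[
\eta_{ab}+\epsilon^2h_{ab}+O(\epsilon^3),\qquad h_{ab}=-\tfrac13R_{acbd}\,\hat x^c\hat x^d .
\]
Since $\mathcal F(\eta)=0$, it suffices to show that $d\mathcal F(h)=0$. Split $h$ into its even and odd parts under $\hat x^0\to-\hat x^0$. The even part defines a static metric, so it contributes nothing. The odd part comes from $R_{+-AB}$ and from the part of $R_{+A-B}$ antisymmetric in $A,B$. Both are multiples of the area form of $\cB$. By covariance, the contribution of the odd part is a symmetric tensor which is invariant under rotations of $T_p\cB$ and changes sign under reflections. But a rotation-invariant symmetric tensor is a combination of $u_au_b$, $u_{(a}n_{b)}$, $n_an_b$ and $q_{ab}$, all of which are reflection invariant. So this contribution vanishes too, and (\ref{claim}) follows.

With
\begin{equation}\label{w}
w=\frac{\theta^2-1}{48\pi^2\alpha^2},
\end{equation}
the linear term of $c_\theta-c_1$ therefore contributes
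\begin{equation}\label{lin}
(\xi-\tfrac16)(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)w-\tfrac12m^2g_{ab}\,w+O(\epsilon^{-1}).
\end{equation}

\subsection{The tail part}

Put $v(s)=v(X_{s/2},X'_{-s/2})$ and $v_0=v(p,p)=\mu^2(p)/2$. Inside the light cone $v$ is invariant under the flow, so
\begin{equation}\label{tail}
-8\pi^2W_{\rm tail}=\int_{s_+}^\infty c_\theta(s)\psi(ze^s)v(s)\,ds+\int_{-s_-}^\infty c_\theta(s)\psi(z'e^s)v(-s)\,ds+v(0)\ln\sigma .
\end{equation}
We split $v(s)$ into $v(0)$ and $v(s)-v(0)$.

Let $\sh_\theta s=\frac2\theta\sinh\frac{\theta s}2$ and $\sh_0s=s$, so that $c_\theta=(\ln\sh_\theta)'$. Integration by parts shows that the coefficient of $v(0)$ in (\ref{tail}) is
\[
\ln\frac{\sigma}{\sh_\theta(s_+)\sh_\theta(-s_-)}+\Lambda(L_+)+\Lambda(L_-),\qquad
\Lambda(L)=-\int\psi'(\lambda)\ln\sh_\theta(L+\ln\lambda)\,d\lambda .
\]
By (\ref{prep}), the logarithm minus $\ln\epsilon^2$ is smooth down to $\epsilon=0$. It therefore equals its flat-space value up to $\cO(\epsilon)$. In flat space $\sigma=\frac12\rho\rho'\sh_1(s_+)\sh_1(-s_-)$, so the logarithm is
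\[
-\tfrac12(L_++L_-)-\ln2-\frac{\theta^2-1}{24}\,(s_+^2+s_-^2)+\cO(\epsilon).
\]
Replacing $v(0)$ by $v_0$ costs $\cO(\epsilon L)$.

In the other part, $c_\theta(s)[v(s)-v(0)]$ is smooth at $s=0$. For bounded $s$ it vanishes at $\epsilon=0$. Moving both lower limits to zero adds a term of the form $h(s_+)+h(s_-)$, which is $\cO(\epsilon)$. Now set $\lambda=ze^s$ in the first integral. The range $\lambda<9\epsilon^2$ gives $\cO(\epsilon)$. For larger $\lambda$, use the flow to place the two points at
\[
(x^+,x^-,y)=(\sqrt\lambda,\ \rho^2/\sqrt\lambda,\ y),\qquad(\rho'^2/\sqrt\lambda,\ \sqrt\lambda,\ y').
\]
Then $v(s)=v_*(\lambda)+\cO(\epsilon)$, where $v_*(\lambda)$ is the value of $v$ at the pair $(\sqrt\lambda,0,p)$, $(0,\sqrt\lambda,p)$. This part of (\ref{tail}) is thus $I(L_+)+I(L_-)+\cO(\epsilon L)$, where
\[
I(L)=\int_{9\epsilon^2}^\infty c_\theta(L+\ln\lambda)\,\hat v(\lambda)\,\frac{d\lambda}\lambda,\qquad
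\hat v=(v_*-v_0)\psi=O(\sqrt\lambda).
\]

For $\theta>0$ we have $c_\theta(s)=\theta/2+O(e^{-\theta s})$ on $s\ge1$. It follows that $\Lambda(L_\pm)=\theta L_\pm/2+\mathrm{const}+\cO(\epsilon^{2\theta})$ and $I(L_\pm)=\mathrm{const}+\cO(\epsilon^{2\theta}+\epsilon L)$. We now add (\ref{Wrem}) and use (\ref{roots}). Up to a constant and an error $\cO(\epsilon L)$, to which $\cO(\epsilon^{2\theta})$ is added when $\theta>0$,
\begin{equation}\label{sum}
W_{\rm tail}+W_{\rm rem}=\tfrac12v_0w\,(g_{ab}+2u_au_b)\,\delta x^a\delta x^b+\Phi(L_+)+\Phi(L_-),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(L)=
\begin{cases}
\dfrac{v_0(1-\theta)L}{16\pi^2}, & \theta>0,\\[3mm]
\dfrac{v_0L}{16\pi^2}-\dfrac{v_0\Lambda(L)+I(L)}{8\pi^2}+\dfrac1{2\pi}\displaystyle\int_0^3\beta_\nu e^{-\nu L}d\nu, & \theta=0 .
\end{cases}
\end{equation}

Let $\theta=0$, and put $c_\psi=-\int\psi'\ln\lambda\,d\lambda$ and $c_v=\int_0^\infty\hat v\,d\lambda/\lambda$. Up to $o(1/L)$, the three functions $\Lambda-\ln L$, $I$ and $\int_0^3\beta_\nu e^{-\nu L}d\nu$ equal $c_\psi/L$, $c_v/L$ and $\beta_0/L$. For $I$, the range $\lambda<\epsilon$ gives $O(\epsilon^{1/2})$ and dominated convergence applies to the rest. For the last integral we use the continuity of $\beta_\nu$ at $\nu=0$. The same arguments apply to the differentiated integrals, and give
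\begin{equation}\label{dPhi}
\Phi'=\frac{v_0}{16\pi^2}\Big(1-\frac2L\Big)-\frac{\Upsilon+o(1)}{2\pi L^2},\qquad
\Phi''=\frac{v_0}{8\pi^2L^2}+O(L^{-3}),\qquad
\Upsilon=\beta_0-\frac{v_0c_\psi+c_v}{4\pi}.
\end{equation}

The number $\Upsilon$ has a meaning that does not involve the cutoff. Define the regular part of $\cG_\nu$ by removing its light-cone term, with $s_+$ computed at $\tau=0$:
\begin{equation}\label{reg}
\cG^{\rm reg}_\nu(x)=\lim_{x'\to x}\Big[\cG_\nu(x,x')-\frac{e^{-\nu s}\Delta^{1/2}}{4\pi|\partial_s\sigma|}\Big|_{s=s_+}\Big]
=F_\nu(x,x)-\frac1{4\pi}\int_0^\infty e^{-\nu s}\psi(\rho^2e^s)v(s)\,ds .
\end{equation}
For $\nu=0$ the last integral is $v_0(L+c_\psi)+c_v+O(\rho L)$. Therefore
\begin{equation}\label{Ups}
\Upsilon(p)=\lim_{\rho\to0}\Big[\cG_0^{\rm reg}(\rho,p)+\frac{\mu^2(p)\,L}{8\pi}\Big].
\end{equation}
Up to a redshift factor, $\cG_0^{\rm reg}$ is the tail field of a scalar charge held at rest with respect to $\chi$, familiar from self-force theory \cite{PPV}.

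\subsection{The energy-momentum tensor}

The first term of (\ref{sum}) contributes $-2v_0w\,u_au_b$ to $\cT_{ab}$. For $\Phi(L_+)+\Phi(L_-)$, the coincidence value is $2\Phi(L)$ and the mixed derivative is $2\Phi''(d\rho^2/\rho^2-dt^2)$. By (\ref{metric}), $\rho\nabla_at=-u_a+O(\rho)$ and $\nabla_a\nabla_b\rho=-u_au_b/\rho+O(1)$. Substitution in (\ref{T}) gives
\begin{equation}\label{TPhi}
\cT_{ab}\big[\Phi(L_+)+\Phi(L_-)\big]=\frac{-4\xi\Phi'\,(u_au_b+n_an_b)+\Phi''\big[(8\xi-2)q_{ab}-8\xi u_au_b\big]}{\rho^2}+O(\rho^{-1}).
\end{equation}
Collecting (\ref{W}), (\ref{Zc1}), (\ref{planck}), (\ref{lin}), (\ref{sum})--(\ref{dPhi}) and (\ref{TPhi}), we have proved the following.

\begin{theorem}
Assume {\rm(A1)--(A4)} and fix $\theta\ge0$. Let $\mu^2$, $w$ and $\Upsilon$ be given by {\rm(\ref{ret})}, {\rm(\ref{w})} and {\rm(\ref{Ups})}. As $\rho\to0$, uniformly on $\cB$,
\begin{align}\label{main}
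\langle T_{ab}\rangle={}&\frac{\theta^4-1}{1440\pi^2\alpha^4}\,(g_{ab}+4u_au_b)
+(\xi-\tfrac16)(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\,w\nonumber\\
&-\big(\tfrac12m^2g_{ab}+\mu^2u_au_b\big)w+\frac{\xi\mu^2(\theta-1)}{8\pi^2\rho^2}\,(u_au_b+n_an_b)+\cR_{ab}.
\end{align}
For $\theta>0$, $\cR_{ab}=O(\rho^{2\theta-2}+L/\rho)$. For $\theta=0$,
\begin{equation}\label{rem0}
\rho^2\cR_{ab}=\xi\Big(\frac{\mu^2}{4\pi^2L}+\frac{2\Upsilon}{\pi L^2}\Big)(u_au_b+n_an_b)
+\frac{\mu^2}{8\pi^2L^2}\big[(4\xi-1)q_{ab}-4\xi u_au_b\big]+o(L^{-2}).
\end{equation}
\end{theorem}

Among the displayed terms, only $\Upsilon$ depends on the barrier or on the geometry away from the horizon. The leading behaviour is
\[
\rho^4\langle T_{ab}\rangle\longrightarrow\frac{\theta^4-1}{1440\pi^2}\diag(3,1,1,1)+(\xi-\tfrac16)\,\frac{\theta^2-1}{24\pi^2}\diag(-3,-1,2,2).
\]
This vanishes exactly when the temperature is $T_H$. It is the known flat-space value \cite{FS}, and for $\xi=0$ it agrees with Ref.~\cite{Bazarov}. Mass corrections in flat space were considered in \cite{Iellici}. The terms containing $w$ have the form familiar from the derivative expansion of thermal equilibrium \cite{KS}. That expansion cannot justify them here, because the local temperature varies on the scale of a thermal wavelength.

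For the conformal field, $m=\mu=0$ and $\xi=1/6$. Since $\alpha=|\chi|/\kappa$, the case $\theta=0$ is Eq.~(\ref{intro}). Its leading energy density is
\[
-\frac1{480\pi^2\alpha^4}=-\frac1{2\pi^2\alpha^4}\int_0^\infty\frac{\nu^3\,d\nu}{e^{2\pi\nu}-1}.
\]
This is the Planckian expression of Ref.~\cite{PR}, now established on the black hole geometry, with the exact local temperature $T_H/|\chi|$ and a relative error $o(\rho^2)$.

\section{Schwarzschild and Kerr black holes}
\label{sec:examples}

In this section $m=0$, $\xi=1/6$ and $V_b=0$. The scalar curvature vanishes, so $V=0$.

\emph{Rigid rotation.} Enclose a Kerr black hole in a mirror at Boyer-Lindquist radius $r_0$, inside the speed-of-light surface. The states $\theta=0$ and $\theta=1$ are the Boulware and Hartle-Hawking states of Ref.~\cite{DO}. Define the deviation $D_{ab}$ by
\begin{equation}\label{dev}
\langle T_{ab}\rangle_{\theta=1}-\langle T_{ab}\rangle_{\theta=0}=\frac{\pi^2T_H^4}{90|\chi|^4}\,(g_{ab}+4u_au_b)-D_{ab}.
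\end{equation}
The theorem gives $D_{ab}=\cR_{ab}|_{\theta=0}+O(L/\rho)=o(\rho^{-2})$ at every latitude. The observer who sees no energy flux in (\ref{dev}) therefore moves relative to $u$ with speed $o(\rho^2)$. Off the axis, the angular velocity of this observer is $\Omega_H+o(\rho^3)$. Those of the zero-angular-momentum and Carter observers differ from $\Omega_H$ at order $\rho^2$. This proves the rigid rotation that Ref.~\cite{DO} inferred from numerical data.

\emph{The mirror term.} Consider more generally a Kerr-Newman black hole with horizon area $A$. Put $d=r_+-M$ and $\eta=(r-M)/d$, so that $\kappa/4\pi d=1/A$. If $x'$ lies on the axis, only stationary axisymmetric functions enter $\cG_0(x,x')$. On these the wave equation separates into Legendre equations in $\eta$ and in $\cos\vartheta$, where $\vartheta$ is the polar angle measured from $x'$. Finite energy at $\eta=1$ and the Dirichlet condition at $\eta_0=(r_0-M)/d$ give
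\begin{equation}\label{static}
\cG_0=\frac1A\sum_{l\ge0}(2l+1)P_l(\cos\vartheta)\,P_l(\eta_<)\Big[Q_l(\eta_>)-\frac{Q_l(\eta_0)}{P_l(\eta_0)}P_l(\eta_>)\Big].
\end{equation}
At $\vartheta=0$, Heine's formula sums the first term to $\kappa/(4\pi|r-r'|)$. Along the axial null geodesics, $r$ is an affine parameter with unit Killing energy, so $|\partial_s\sigma|=|r-r'|/\kappa$. Since $\Delta^{1/2}=1+O(|r-r'|^2)$, this first term cancels in (\ref{reg}). For Schwarzschild the cancellation is in line with the vanishing static self-force \cite{Wiseman}. We obtain
\begin{equation}\label{Upsmirror}
\Upsilon=-\frac1A\sum_{l\ge0}(2l+1)\frac{Q_l(\eta_0)}{P_l(\eta_0)}<0 .
\end{equation}
The series converges geometrically and its terms are positive. The formula holds at the poles of Kerr-Newman, and on the whole horizon when there is no rotation. The conductor at $r_0=3M$ proposed in Ref.~\cite{PR} corresponds to $\eta_0=2$.

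\emph{Schwarzschild without a mirror.} Now only the true gravitational barrier is present, and $\theta=0$ is the usual Boulware state. The calculation above gives $\cG_0^{\rm reg}\equiv0$, so $\Upsilon=0$ and we must go one order further. Since $v_0=0$, Eqs.~(\ref{F}) and (\ref{reg}) give
\[
\Upsilon_\nu:=\lim_{\rho\to0}\rho^{-2\nu}\cG^{\rm reg}_\nu=\beta_\nu-\frac1{4\pi}\int_0^\infty\lambda^{-\nu}\hat v\,\frac{d\lambda}\lambda,\qquad0\le\nu\le\tfrac14 .
\]
Insert $c_0(s)=\int_0^\infty e^{-\nu s}d\nu$ in $I$. Then (\ref{Phi}) becomes
\begin{equation}\label{lap}
\Phi(L)=\frac1{2\pi}\int_0^{1/4}\Upsilon_\nu\,e^{-\nu L}\,d\nu+O(\epsilon^{1/2}),
\end{equation}
with the same error for its derivatives. We need the slope of $\Upsilon_\nu$ at $\nu=0$.

The resolvent identity $\cG_0-\cG_\nu=\nu^2\cG_\nu\alpha^{-2}\cG_0$ holds on relatively compact Dirichlet subdomains. All kernels are positive, so it passes to $\Sigma$ by monotone convergence. Fix $x$ with $\rho<\ell/2$. Let $\Psi$ be either $1/r$ or $\cG_0(\cdot,x)$, and put $\Psi_\infty=\lim_{r\to\infty}r\Psi$. Then
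\begin{equation}\label{low}
\lim_{\nu\to0}\ \nu\int\cG_\nu(x,\cdot)\,\Psi\,\alpha^{-2}d\varpi=\int_\cB\cG_0(x,\cdot)\,\Psi\,dA+\kappa\Psi_\infty .
\end{equation}
To prove this, divide $\Sigma$ into three regions.
\begin{itemize}
\item A compact region contributes $O(\nu)$, because $0\le\cG_\nu\le\cG_0$ and $\cG_0\Psi$ is locally integrable.
\item Near $\cB$ we have $\alpha^{-2}d\varpi=(1+O(\rho^2))\,d\rho\,dA/\rho$. By (\ref{split}) and (\ref{F}), $\cG_\nu=\rho^\nu[\cG_0|_\cB+o(1)+O(\rho^2)]$ as $\nu\to0$. Since $\nu\int_0^{\rho_1}\rho^{\nu-1}d\rho\to1$ for any $\rho_1>0$, this region gives the first term.
\item At large $r$ we have $\alpha^{-2}d\varpi=\kappa r^2dr_*d\Omega$, with $r_*$ the tortoise coordinate. The $s$-wave potential is $O(r^{-3})$, so the Volterra series for its decaying solution converges uniformly down to $\nu=0$. The spherical mean of $\cG_\nu$ is therefore $\kappa e^{-\kappa\nu r_*}(1+o(1))/4\pi r$ as $\nu\to0$ and $r\to\infty$. This region gives the second term.
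\end{itemize}

For $\Psi=\cG_0(\cdot,x)$, Eq.~(\ref{static}) without the mirror term gives $\Psi_\infty=\kappa/4\pi$ and $\Psi|_\cB=1/[A(\eta-\cos\vartheta)]$. The integral over $\cB$ in (\ref{low}) is then $1/[A(\eta^2-1)]$. At coincidence, the light-cone term in (\ref{reg}) changes by $-\nu/4\pi\alpha^2$ when the frequency goes from $0$ to $\nu$. Writing $\mathsf f=1-2M/r=\kappa^2\alpha^2$, we find
\begin{equation}\label{slope}
\lim_{\nu\to0}\frac{\cG^{\rm reg}_\nu(x)}\nu=\frac{\kappa^2}{4\pi}\Big(\frac1{\mathsf f}-\frac{4M^2}{r^2\mathsf f}-1\Big)=\frac{\kappa^2}{4\pi}\,\frac{2M}r .
\end{equation}

It remains to exchange the limits $\nu\to0$ and $\rho\to0$. For this we show that $(\rho^{-2\nu}\cG_\nu^{\rm reg}-\cG_0^{\rm reg})/\nu$ converges uniformly in $0<\nu\le\frac14$ as $\rho\to0$. For the integral in (\ref{reg}) the error is $O(\rho^{1/2}L)$. This follows from $|\lambda^{-\nu}-1|/\nu\le\lambda^{-1/4}|\ln\lambda|$ and from $v=v_*+O(\rho)$ on $\lambda\ge\rho^2$.

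For $F_\nu$, let $f_\nu$ and $\phi_\nu$ be the solutions in (\ref{ode}) for the source $h_\nu=\rho^\nu\tilde j_\nu$. Fix a small $\rho_1<\ell/2$. On the sphere $\rho=\rho_1$,
\[
f_\nu-f_0=\cG_\nu(h_\nu-h_0)-\nu^2\cG_\nu\alpha^{-2}\cG_0h_0=O(\nu).
\]
The first term is bounded by (\ref{energy}) and interior estimates. The second is bounded by (\ref{low}) with $\Psi=1/r$, since $|\cG_0h_0|\le C/r$.

Next, Eq.~(\ref{ode}) and $\phi_\nu'=O(\rho)$ show that $\cP_0[J^{-1/2}(\phi_\nu-\phi_0)/\nu]$ is uniformly bounded. If $\rho$ is regarded as the radius in a disc, $\cP_0$ is a smooth elliptic operator on the product of the disc with $\cB$, with no zeroth-order term. The maximum principle and the interior gradient estimate \cite{GT} then bound $(\phi_\nu-\phi_0)/\nu$ and its gradient near $\rho=0$, uniformly in $\nu$. The same argument applies to the derivative of the source with respect to $\rho'^2$. So $[(\rho\rho')^{-\nu}F_\nu-F_0]/\nu$ is uniformly Lipschitz in $(\rho,\rho')$, and the limits may be exchanged.

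Equation (\ref{slope}) now yields $\Upsilon_\nu=\kappa^2\nu/4\pi+o(\nu)$. By (\ref{lap}), $\Phi'=-(1+o(1))\kappa^2/(4\pi^2L^3)$ and $\Phi''=O(L^{-4})$. With (\ref{TPhi}) we obtain, in the static frame,
\begin{equation}\label{boulware}
\langle T_{ab}\rangle_{\theta=0}=-\frac{\kappa^4}{1440\pi^2\,\mathsf f^{\,2}}
\Big[\diag(3,1,1,1)-\frac{240\,\mathsf f}{|\ln\mathsf f|^3}\diag(1,1,0,0)+o\Big(\frac{\mathsf f}{|\ln\mathsf f|^3}\Big)\Big].
\end{equation}
The first term is that of Candelas \cite{Candelas}, and the second is its first correction.

\emph{Regularity of the deviation.} A tensor that is regular on the horizon has a bounded sum of $uu$ and $nn$ components. This is the last of the conditions (3.17) of Ref.~\cite{DO}. For the deviation defined in (\ref{dev}) we have found
\[
D_{uu}+D_{nn}=\frac{2\Upsilon+o(1)}{3\pi\rho^2L^2}\quad\text{(with a mirror)},\qquad
D_{uu}+D_{nn}=\frac{\kappa^2+o(1)}{3\pi^2\rho^2L^3}\quad\text{(Schwarzschild without a mirror)}.
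\]
By (\ref{Upsmirror}), the first is unbounded at the poles of Kerr for every admissible $r_0$. The second is unbounded on the whole horizon. The deviation is therefore not regular in either of the cases raised in Ref.~\cite{DO}.

\section{Conclusion and outlook}

The black-body form of the KGB vacuum stress does not depend on the flat-space mirror model. For the conformal field it holds near every horizon satisfying (A1)--(A3), provided that the negative-norm sector is regular across the horizon, and it remains exact through order $\rho^{-2}$. For other masses and couplings, the terms through this order are the local ones in (\ref{main}). The barrier is not the origin of the temperature, which comes from the boost symmetry of the short-distance singularity. The barrier fixes a correction that is smaller than the leading term by a factor $\rho^2/(\ln\rho)^2$ but still diverges.

The states considered here are equilibrium states. They determine the temperature of the hole, and we have not computed an evaporation flux. At $\theta=1$ our error bound is weaker than the regularity known for space-times without mirrors \cite{Sanders,Gerard}. Kerr without a mirror violates (A2), and degenerate horizons and fields with spin also lie outside our hypotheses. The method uses only the local form of the retarded Green function and a positive energy. It may therefore extend to the electromagnetic field, for which the rigid rotation found in Ref.~\cite{CO} rests on numerical evidence.

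\end{document}
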